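\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,bbm,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{DKconj}{Conjecture}
\newtheorem*{Harris}{Harris's inequality}
\newtheorem*{BLM}{The self-bounding inequality}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\sur}{\operatorname{sur}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ind}{\mathbbm{1}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\P{\mathcal{P}}
\def\Y{\mathcal{Y}}
\def\Ex{\mathbb{E}}
\def\Pr{\mathbb{P}}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}

\title[Locally balanced maximum cuts]{The sharp threshold for locally balanced maximum cuts in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
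DeMarco and Kahn conjectured that if $p \gg (\log n)/n$, then with high probability no maximum cut of $G(n,p)$ contains more than $51\%$ of the edges at any vertex. Hoshen, Samotij and Zhukovskii proved this outside a narrow range of densities. We prove the full conjecture and determine the sharp threshold, for any percentage and any fixed number of parts. As a second application of the method, we show that with high probability every largest $K_{r+1}$-free subgraph of $G(n,1/2)$ is $r$-partite whenever $r \le (1-\eps)\log_2 n$. This range is best possible up to a factor of about two.
\end{abstract}

\maketitle

\section{Introduction}

Many classical extremal theorems remain true inside a random structure. Their asymptotic versions are by now well understood, thanks to the transference theorems of Conlon and Gowers~\cite{CG} and Schacht~\cite{Sch}. Exact versions are more delicate, because there are usually many candidates for the extremal configuration, and the winner depends on the random structure. In this paper we study the winner in the most basic example, the maximum cut of a random graph. We show that, as far as large deviations at a single vertex are concerned, it behaves like a cut chosen in advance.

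An \emph{$r$-cut} of a graph on $[n]$ is a map $\sigma \colon [n] \to [r]$, and its \emph{classes} are the sets $\sigma^{-1}(i)$. The cut \emph{contains} the edges whose ends lie in different classes, and its \emph{size} is the number of such edges. A \emph{cut} is a $2$-cut. Babai, Simonovits and Spencer~\cite{BSS} proved that, with high probability, every largest triangle-free subgraph of $G(n,1/2)$ is bipartite, and hence comes from a maximum cut. Brightwell, Panagiotou and Steger~\cite{BPS} extended this to $K_{r+1}$-free subgraphs of $G(n,p)$, for fixed $r$ and $p \ge n^{-c(r)}$. DeMarco and Kahn~\cite{DK1,DK2} found the threshold up to a constant factor, and the constant was determined by Hoshen and Samotij~\cite{HS} and Hoshen, Samotij and Zhukovskii~\cite{HSZ}. See~\cite{Hoshen} for a recent hypergraph analogue.

A recurring difficulty in this area is that a maximum cut might split some neighbourhood very unevenly. DeMarco and Kahn~\cite{DK2} conjectured that this does not happen.

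\begin{DKconj}[DeMarco and Kahn]
If $p \gg (\log n)/n$, then with high probability no maximum cut of $G(n,p)$ contains more than $51\%$ of the edges at any vertex.
\end{DKconj}

For a fixed cut with equal classes this follows from Chernoff's inequality. However, there are exponentially many cuts, and many of them contain every edge at a given vertex. Hoshen, Samotij and Zhukovskii~\cite{HSZ} proved the conjecture for all but a narrow range of densities, using a stability theorem for large cuts. We prove it for all densities, and show that the property has a sharp threshold, whose location is given by the following function.

\begin{defn}
Given $r \ge 2$, set $\kappa = 1 - 1/r$. For $\kappa < \alpha < 1$, define
$$y_r(\alpha) := \Big( \frac{\kappa}{\alpha} \Big)^{\alpha} \Big( \frac{1-\kappa}{1-\alpha} \Big)^{1-\alpha} \qquad \text{and} \qquad \lambda_r(\alpha) := \frac{1}{1 - y_r(\alpha)}.$$
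We say that a graph is \emph{$(r,\alpha)$-balanced} if there is no vertex $v$ and maximum $r$-cut containing more than $\alpha \deg(v)$ of the edges at $v$.
\end{defn}

Note that $0 < y_r(\alpha) < 1$, so $\lambda_r(\alpha) > 1$. Our main result is as follows.

\begin{thm}\label{thm:main}
Fix $r \ge 2$, $1 - 1/r < \alpha < 1$ and $\eps > 0$, and let $p = p(n) \gg n^{-2}$. Then
$$\Pr\big( G(n,p) \textup{ is $(r,\alpha)$-balanced} \big) = \begin{cases} o(1) & \textup{if } \; p \le (1-\eps)\lambda_r(\alpha) \frac{\log n}{n}, \\[1ex] 1 - o(1) & \textup{if } \; p \ge (1+\eps)\lambda_r(\alpha) \frac{\log n}{n}. \end{cases}$$
\end{thm}

We call the first case the 0-statement and the second the 1-statement. The conjecture follows by taking $r = 2$ and $\alpha = 0.51$, for which $\lambda_2(0.51) \approx 5000.2$. In a maximum $r$-cut each vertex lies in a class containing the fewest of its neighbours. Hence, when $p \gg (\log n)/n$, the theorem implies that every maximum $r$-cut splits every neighbourhood into $r$ asymptotically equal parts.

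Our method also applies to cuts that are only close to maximum, and it allows $r$ to grow with $n$. This leads to an exact version of Tur\'an's theorem for cliques of logarithmic size.

\begin{thm}\label{thm:turan}
Fix $p,\eps \in (0,1)$, and let $2 \le r = r(n) \le (1-\eps)\log_{1/p} n$. Then, with high probability, every largest $K_{r+1}$-free subgraph of $G(n,p)$ is $r$-partite.
\end{thm}

To our knowledge, this was previously known only for fixed $r$. For comparison, the counting analogue (almost every $K_{r+1}$-free graph is $r$-partite) was proved for $r \le (\log n)^{1/4}$ in~\cite{BBCLMS}, and for $r$ up to order $\log n / \log\log n$ in~\cite{BS}. Theorem~\ref{thm:turan} fails once $r$ reaches $2\log_{1/p} n$, since $G(n,p)$ is then itself $K_{r+1}$-free. So the order of magnitude is correct, but we do not determine the constant.

The strategy comes from the work of Bushaw, Collares Neto, Morris and Smith~\cite{BCMS} on sum-free sets in random subsets of abelian groups. A group may have many extremal sum-free sets, and a union bound over all of them gives the wrong threshold. The remedy in~\cite{BCMS} is to take the union bound only over the candidates that are nearly largest in the random set, and to show that there are just $n^{o(1)}$ of these. We do the same for cuts. We show that the nearly maximum cuts fall into $e^{o(pn)}$ clusters, which is $n^{o(1)}$ at the threshold. Moreover, the cuts in one cluster are almost indistinguishable on a random neighbourhood. Crucially, this one property of $G$ is inherited by all $n$ of the graphs $G - v$.

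The count in~\cite{BCMS} is an explicit calculation with the hypergeometric distribution, and nothing of this kind is available for cuts. Instead we add a few random edges, as was done in~\cite{BPS,DK2,HSZ} to prove that maximum cuts are nearly unique. The new point is to concentrate these edges on a random set of about $pn$ vertices. We show that this helps the maximum cut very little on average. On the other hand, if the nearly maximum cuts had many different traces on the set, then one of them would gain a great deal.

Section~\ref{sec:prelim} collects some tools, and Section~\ref{sec:clusters} contains the clustering result. We prove the 0-statement in Section~\ref{sec:zero}, the 1-statement in Section~\ref{sec:one}, and Theorem~\ref{thm:turan} in Section~\ref{sec:turan}. One probabilistic lemma is proved in the Appendix.

\section{Preliminaries}\label{sec:prelim}

Throughout, $G = G(n,p)$ and $d = pn$. We assume that $n$ is large, and logarithms are natural unless a base is shown. A \emph{$p$-random subset} of a set contains each element independently with probability $p$.

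\subsection{Probabilistic tools}

We use the inequalities of Chernoff, Hoeffding, Bernstein and Pinsker in their standard forms, see~\cite{BLMbook}. We also use the standard bound
\begin{equation}\label{eq:massart}
\Ex \max_{Y \in \Y} \sum_{u \in Y} \eps_u \le \sqrt{2m\log|\Y|},
\end{equation}
where $\Y$ is a family of subsets of an $m$-element set and the $\eps_u$ are independent uniform signs. The next two inequalities are from~\cite{Harris} and~\cite{BLM}, respectively.

\begin{Harris}
Any two increasing events determined by finitely many independent $\{0,1\}$-valued random variables are non-negatively correlated.
\end{Harris}

\begin{BLM}
Let $\Y$ be a non-empty family of subsets of a finite set $V$, let $\xi$ be a $p$-random subset of $V$, and let $f = \max_{Y \in \Y} |Y \cap \xi|$. If $\Ex f \le \mu \le x$, then
$$\Pr(f \ge x) \le (e\mu/x)^x.$$
\end{BLM}

Finally, we need a one-sided form of Sudakov's minoration (cf.~\cite[Chapters~3 and~4]{LT}). A short proof is given in the Appendix.

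\begin{lemma}\label{lem:sudakov}
Let $\P$ be a finite set, and let $Y_1,\ldots,Y_k$ be independent copies of a random function $Y \colon \P \to [-1,1]$. Suppose that $\Ex Y(\sigma) = 0$ and $\Ex\big[ (Y(\sigma) - Y(\tau))^2 \big] \ge v$ for all distinct $\sigma,\tau \in \P$. Then, for every $0 < \beta \le 1/2$,
$$\Ex \max_{\sigma \in \P} \sum_{j=1}^k Y_j(\sigma) \, \ge \, \frac{1}{\beta} \min\bigg\{ \log|\P| - 1, \, \frac{\beta^2 k v}{24} \bigg\}.$$
\end{lemma}

\subsection{Basic facts about cuts}

Write $e(U,W)$ for the number of ordered pairs $(u,w) \in U \times W$ with $uw \in G$. By Bernstein's inequality and a union bound over $4^n$ pairs of sets, there is an absolute constant $C$ such that, with probability at least $1 - e^{-n}$,
\begin{equation}\label{eq:uniform}
\big| e(U,W) - p|U||W| \big| \le C \Big( \sqrt{d|U||W|} + n \Big) \qquad \text{for all } U,W \subset [n].
\end{equation}
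We call $G$ \emph{uniform} if~\eqref{eq:uniform} holds.

Given an $r$-cut $\sigma$ and a pair $ux$, set $w_\sigma(ux) = 1/r - \ind[\sigma(u) = \sigma(x)]$. The \emph{surplus} of $\sigma$ in $G$ is $\sum_{e \in G} w_\sigma(e)$, which equals its size minus $(1-1/r)e(G)$. We write $\sur(G)$ for the largest surplus of an $r$-cut. Considering a random $r$-cut shows that $\sur(G) \ge 0$. The \emph{deficit} of $\sigma$ is the amount by which its size falls short of that of a maximum $r$-cut.

\begin{lemma}\label{lem:sizes}
If $G$ is uniform and $r \le \sqrt{d}$, then an $r$-cut with classes $V_1,\ldots,V_r$ has surplus
$$-\frac{p}{2} \sum_{i=1}^r \Big( |V_i| - \frac{n}{r} \Big)^2 + O\big( n\sqrt{d} \big).$$
In particular $\sur(G) = O(n\sqrt{d})$, and every class of an $r$-cut with deficit at most $n\sqrt{d}$ has size $n/r + O(nd^{-1/4})$.
\end{lemma}

\begin{proof}
Twice the surplus is $e([n],[n])/r - \sum_i e(V_i,V_i)$. Now apply~\eqref{eq:uniform} to each term.
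\end{proof}

\section{Clusters of nearly maximum cuts}\label{sec:clusters}

In this section we fix $\eta > 0$ and assume that
$$p \le 1 - \eta, \qquad d \to \infty \qquad \text{and} \qquad 2 \le r \le d^{0.01}.$$
Implicit constants may depend on $\eta$. We set $D = d^{1.01}$ and $\gamma = 0.004$, and write $\A(G)$ for the family of all classes of all $r$-cuts of $G$ with deficit at most $D$. None of the exponents has been optimised.

\begin{defn}\label{def:clustered}
A family $\A$ of subsets of a set $V \subset [n]$ is \emph{clustered} if there is a map $A \mapsto B(A)$ from $\A$ to the subsets of $V$ that takes at most $\exp(d^{1-\gamma})$ values and satisfies
$$\Ex \max_{A \in \A} \big| \big( A \triangle B(A) \big) \cap \xi \big| \le d^{1-\gamma},$$
where $\xi$ is a $p$-random subset of $V$.
\end{defn}

The definition implies that $|A \triangle B(A)| \le nd^{-\gamma}$ for every $A \in \A$. Being clustered is preserved by passing to a subfamily, and by intersecting every set with a fixed subset of $V$. The main result of this section is the following.

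\begin{prop}\label{prop:clustered}
With high probability, $\A(G)$ is clustered.
\end{prop}

We first deduce the form in which it will be applied. For $T \subset [n]$, let $\A_T$ be the family of classes of those $r$-cuts of $G - T$ whose deficit in $G - T$ is at most $D/2$. Observe that $\A_T$ is independent of the edges that meet $T$.

\begin{cor}\label{cor:delete}
If in addition $d \ge \log n$, then with high probability the following hold for every $T \subset [n]$ with $|T| \le 2$.
\begin{itemize}
\item[$(a)$] The family $\A_T$ is clustered, and each of its members has size within $nd^{-1/5}$ of $n/r$.
\item[$(b)$] If $A$ is a class of an $r$-cut of $G$ with deficit at most $D/4$, then $A \setminus T \in \A_T$.
\end{itemize}
\end{cor}

\begin{proof}
With high probability $G$ is uniform and has maximum degree at most $10d$. Deleting $T$ then reduces the size of each $r$-cut by between $0$ and $20d$, so it changes each deficit by at most $20d \le D/4$. This gives~$(b)$. It also shows that $\A_T \subset \{ A \setminus T : A \in \A(G) \}$, so~$(a)$ follows from Proposition~\ref{prop:clustered} and Lemma~\ref{lem:sizes}.
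\end{proof}

\subsection{Adding edges at a random set}

Let $\xi$ be a $p$-random subset of $[n]$, independent of $G$, and set
$$t = d^{1/5} \qquad \text{and} \qquad q = t/n.$$
Each ordered pair $(u,x)$ with $u \in \xi$ and $x \ne u$ is \emph{drawn} a Poisson number of times with mean $q$, independently of all other pairs. Let $G^+$ be the simple graph obtained from $G$ by adding the edge $ux$ whenever $(u,x)$ is drawn. There are about $td = d^{1.2}$ draws, but on average they raise the largest surplus by much less.

\begin{lemma}\label{lem:cost}
$\Ex\big[ \sur(G^+) - \sur(G) \big] \le O(d^{0.9})$.
\end{lemma}

\begin{proof}
Given $\xi$, a pair $e$ with $|e \cap \xi| = j$ is an edge of $G^+$ with probability $p_j = 1 - (1-p)e^{-jq}$. Given $\xi$ and $G^+$, such an edge of $G^+$ is absent from $G$ with probability
$$1 - p/p_j = j\theta + O(j\theta^2), \qquad \text{where } \theta = (1-p)t/d.$$
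Let $\sigma$ be a maximum $r$-cut of $G^+$, chosen as a function of $G^+$ alone. For each vertex $u$, let $h_u$ be the sum of $w_\sigma(e)$ over the edges $e$ of $G^+$ at $u$. Since $u$ lies in a class containing the fewest of its neighbours, we have $0 \le h_u \le \deg_{G^+}(u)$. Moreover $\sum_u h_u = 2\sur(G^+)$.

We bound $\sur(G)$ from below by the surplus of $\sigma$ in $G$. The expected number of edges of $G^+$ meeting $\xi$ is $O(d^2)$, so
\begin{equation}\label{eq:cost}
\Ex\big[ \sur(G^+) - \sur(G) \big] \le \theta p \sum_{u \in [n]} \Ex\big[ h_u \mid u \in \xi \big] + O(t^2).
\end{equation}

Now fix $u$ and $\xi \setminus \{u\}$. Whether or not $u \in \xi$ affects only the probabilities of the $n-1$ pairs at $u$. These all lie in $[p,1-\eta/2]$, and each changes by at most $q$. The two conditional laws of $G^+$ therefore have relative entropy $O(nq^2/p) = O(t^2/d)$. By Pinsker's inequality, their total variation distance is $O(t/\sqrt{d})$. Under either law, the expectation of $\max\{\deg_{G^+}(u) - 2d, 0\}$ is $o(1)$. Hence
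$$\Ex\big[ h_u \mid u \in \xi \big] \le \Ex\big[ h_u \mid u \notin \xi \big] + O\big( t\sqrt{d} \big) \le \frac{\Ex h_u}{1-p} + O\big( t\sqrt{d} \big).$$
Each new edge changes a surplus by at most $1$, so Lemma~\ref{lem:sizes} gives
$$\sum_u \Ex h_u \le 2\,\Ex \sur(G) + O(td) = O\big( n\sqrt{d} \big).$$
Thus the right-hand side of~\eqref{eq:cost} is $O(\theta p \cdot nt\sqrt{d}) = O(t^2\sqrt{d}) = O(d^{0.9})$.
\end{proof}

\subsection{Counting traces}

Set $\rho = d^{0.96}$. Let $N(G,\xi)$ be the least size of a family $\B$ such that for every $A \in \A(G)$ there is a set $B \in \B$ with $|(A \triangle B) \cap \xi| \le \rho$. We say that $(G,\xi)$ is \emph{good} if $G$ is uniform and $d/2 \le |\xi| \le 2d$, and we write
$$g(G,\xi) = \Ex\big[ \sur(G^+) - \sur(G) \mid G,\xi \big].$$

\begin{lemma}\label{lem:gain}
If $(G,\xi)$ is good, then $g(G,\xi) \ge -2D$. If moreover $N(G,\xi) > \exp(2d^{0.9})$, then $g(G,\xi) = \Omega(d^{1.02})$.
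\end{lemma}

\begin{proof}
Call two $r$-cuts \emph{far apart} if one of them has a class $A$ such that $|(A \triangle B) \cap \xi| > \rho$ for every class $B$ of the other. Let $\P$ be a maximal family of pairwise far apart $r$-cuts with deficit at most $D$. By maximality, $N(G,\xi) \le r|\P|$.

The draws form a Poisson number of independent, uniformly chosen pairs $(u,x)$ with $u \in \xi$ and $x \ne u$. The mean number of draws is $\Lambda = q|\xi|(n-1) = \Theta(d^{1.2})$. For one such pair, define
$$I(\sigma) = \ind[ux \notin G] \cdot w_\sigma(ux) \qquad \text{for } \sigma \in \P.$$
Let $k = \lceil \Lambda \rceil$, and let $I_1,\ldots,I_k$ be independent copies of $I$. The number of draws differs from $k$ by $O(\sqrt{\Lambda})$ in expectation. The expected number of draws that repeat an earlier unordered pair is $O(|\xi|nq^2) = O(t^2)$. Therefore
\begin{equation}\label{eq:gain}
g(G,\xi) \ge -D - O(d^{0.6}) + \Ex \max_{\sigma \in \P} \sum_{j=1}^k I_j(\sigma).
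\end{equation}

We next estimate the mean of $I(\sigma)$. Let $\sigma \in \P$ have classes $V_1,\ldots,V_r$, and set $U_i = V_i \cap \xi$. By~\eqref{eq:uniform},
$$\sum_{u \in U_i} \sum_{x \ne u} \ind[ux \notin G] \cdot w_\sigma(ux) = (1-p)|U_i| \Big( \frac{n}{r} - |V_i| \Big) + O\big( d\sqrt{n} + n \big).$$
Summing over $i$, dividing by $|\xi|(n-1)$ and using Lemma~\ref{lem:sizes}, we obtain
\begin{equation}\label{eq:drift}
|\Ex I(\sigma)| = O(d^{-1/4}).
\end{equation}
Thus replacing each $I_j$ in~\eqref{eq:gain} by $Y_j = I_j - \Ex I_j$ costs only $O(kd^{-1/4}) = O(d^{0.95})$. The expected maximum of mean-zero variables is non-negative, so the first assertion follows.

Now let $\sigma,\tau \in \P$ be distinct, and suppose that the class $A$ of $\sigma$ shows them to be far apart. Choose a class $B$ of $\tau$ with $|A \cap B| \ge |A|/r \ge n/2r^2$, and set
$$U = (A \triangle B) \cap \xi \qquad \text{and} \qquad W = A \cap B.$$
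If $u \in U$ and $x \in W$, then exactly one of $\sigma$ and $\tau$ puts $u$ and $x$ in the same class. Since $|U| > \rho$, it follows from~\eqref{eq:uniform} that at least $\eta|U||W|/2$ of these pairs are non-edges. Hence $|I(\sigma) - I(\tau)| = 1$ with probability $\Omega(\rho/r^2d) = \Omega(d^{-0.06})$. Together with~\eqref{eq:drift}, this gives
$$\Ex\big[ (Y_1(\sigma) - Y_1(\tau))^2 \big] = \Omega(d^{-0.06}).$$

Suppose finally that $N(G,\xi) > \exp(2d^{0.9})$, so that $\log|\P| \ge d^{0.9}$. We apply Lemma~\ref{lem:sudakov} with $\beta = d^{-0.12}$ and $kv = \Omega(d^{1.14})$. Both terms in the minimum are $\Omega(d^{0.9})$, so the expected maximum of $\sum_j Y_j$ is $\Omega(d^{1.02})$. The second assertion now follows from~\eqref{eq:gain}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:clustered}]
The pair $(G,\xi)$ fails to be good with probability $e^{-\Omega(d)}$, and we always have $g(G,\xi) \ge -t|\xi|$. Such pairs therefore contribute at least $-o(1)$ to $\Ex\, g(G,\xi)$. Comparing Lemmas~\ref{lem:cost} and~\ref{lem:gain}, we find that
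$$\Pr\big( N(G,\xi) > \exp(2d^{0.9}) \big) = O\big( D/d^{1.02} \big) = O(d^{-0.01}).$$
By Markov's inequality, with high probability $G$ satisfies
\begin{equation}\label{eq:traces}
\Pr\big( N(G,\xi) > \exp(2d^{0.9}) \mid G \big) \le d^{-0.005}.
\end{equation}
Fix such a graph $G$, so that only $\xi$ remains random.

Let $\B$ be a maximal subfamily of $\A(G)$ in which any two sets differ in at least $8\rho/p$ elements. We claim that $|\B| \le \exp(2d^{0.9})$. If not, choose $\lfloor \exp(2d^{0.9}) \rfloor + 1$ members of $\B$. By Chernoff's inequality, any two of them differ in more than $2\rho$ elements of $\xi$, except with probability $e^{-\rho}$. Since $\rho \gg d^{0.9}$, with high probability this holds for all pairs at once. But then $N(G,\xi) > \exp(2d^{0.9})$, which contradicts~\eqref{eq:traces}.

For each $A \in \A(G)$, choose $B(A) \in \B$ with $|A \triangle B(A)| \le 8\rho/p$, and let $\Y$ be the family of all the sets $A \triangle B(A)$. We use the symmetrisation argument of Vapnik and Chervonenkis. Let $\xi'$ be an independent copy of $\xi$, and let the $\eps_u$ be independent uniform signs. Then
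$$\Ex \max_{Y \in \Y} |Y \cap \xi| \le 8\rho + \Ex \max_{Y \in \Y} \big( |Y \cap \xi| - |Y \cap \xi'| \big) \le 8\rho + 2\,\Ex \max_{Y \in \Y} \sum_{u \in Y \cap \xi} \eps_u.$$

If $N(G,\xi) \le \exp(2d^{0.9})$, then each set $Y \cap \xi$ is within distance $\rho$ of one of at most $|\B| \cdot N(G,\xi) \le \exp(4d^{0.9})$ subsets of $\xi$. If also $|\xi| \le 2d$, then by~\eqref{eq:massart} the expectation of the last maximum over the signs is at most $\rho + 4d^{0.95}$. For every other $\xi$ we bound the maximum by $|\xi|$. By~\eqref{eq:traces}, these sets $\xi$ contribute $O(d^{0.995})$ in total. Hence
$$\Ex \max_{Y \in \Y} |Y \cap \xi| = O(d^{0.995}) \le d^{1-\gamma},$$
and so $\A(G)$ is clustered.
\end{proof}

\section{Proof of the 0-statement}\label{sec:zero}

In this section and the next we fix $r$, $\alpha$ and $\eps$, and write $y = y_r(\alpha)$ and $\lambda = \lambda_r(\alpha)$. For an $r$-cut $\sigma$, let $F_\sigma$ be the event that $\sigma$ contains more than $\alpha\deg(v)$ of the edges at some vertex $v$. We first consider a cut that is fixed in advance.

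\begin{lemma}\label{lem:fixed}
Suppose that $\frac12 \log n \le d \le (1-\eps)\lambda\log n$. Then $\Pr(F_\sigma) = 1 - o(1)$, uniformly over the $r$-cuts $\sigma$ whose classes all have size within $nd^{-1/5}$ of $n/r$.
\end{lemma}

\begin{proof}
Fix a set $T$ of $\lceil n/(\log n)^2 \rceil$ vertices, and reveal $G[T]$. Since $p|T| = o(1)$, with high probability at least half of the vertices of $T$ are isolated in $G[T]$. Let $v$ be one of them. Its numbers of neighbours outside and inside its own class are independent binomial variables, with means $(\kappa + o(1))d$ and $(1 - \kappa + o(1))d$.

Set $a = \lfloor \alpha yd \rfloor + 1$ and $b = \lfloor (1-\alpha)yd \rfloor$, so that $a > \alpha(a+b)$. By Stirling's formula, the logarithm of the probability that the two variables equal $a$ and $b$ is
$$a\log\frac{\kappa d}{a} + b\log\frac{(1-\kappa)d}{b} + a + b - d + o(d) = -(1-y)d + o(d),$$
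where we used the definition of $y$. This probability is therefore at least $n^{-1+\eps/2}$. Given $G[T]$, these events are independent for different $v$, so with high probability one of them occurs.
\end{proof}

To pass to a maximum cut we use Harris's inequality, as in~\cite{DK2,HSZ}.

\begin{proof}[Proof of the 0-statement in Theorem~\ref{thm:main}]
If $n^{-1} \ll d \le \frac12\log n$, then it is well known that $G$ has a vertex of degree one with high probability. Its edge lies in every maximum $r$-cut, so we may assume that $d \ge \frac12\log n$.

Fix an ordering of the $r$-cuts, and let $E_\sigma$ be the event that $\sigma$ is the first maximum $r$-cut of $G$. Adding an edge between two classes of $\sigma$ raises the size of $\sigma$ by one, and that of any other cut by at most one. Deleting an edge inside a class of $\sigma$ leaves the size of $\sigma$ unchanged, and raises the size of no cut. Both operations therefore preserve $E_\sigma$, and they clearly preserve $F_\sigma$.

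Applying Harris's inequality, with the variables for pairs inside classes complemented, we get $\Pr(E_\sigma \cap F_\sigma) \ge \Pr(E_\sigma)\Pr(F_\sigma)$. Now sum over the cuts $\sigma$ covered by Lemma~\ref{lem:fixed}. The events $E_\sigma$ are disjoint, and by Lemma~\ref{lem:sizes} one of them occurs with high probability. Hence the sum is $1 - o(1)$, as required.
\end{proof}

\section{Proof of the 1-statement}\label{sec:one}

Recall that $r$ and $\alpha$ are fixed. Choose $\eta > 0$ with $(1-2\eta)\alpha > \kappa$. The following lemma says that, for the purposes of a union bound, a clustered family costs no more than a single set.

\begin{lemma}\label{lem:union}
Suppose that $d \to \infty$ and $p \le 1 - \eta$. Let $|V| = n-1$, and let $\A$ be a clustered family of subsets of $V$, each of size within $nd^{-1/5}$ of $n/r$. If $\xi$ is a $p$-random subset of $V$, then
$$\Pr\big( |\xi \setminus A| > \alpha|\xi| \textup{ for some } A \in \A \big) \le \exp\big( -(1-y)d + o(d) \big).$$
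\end{lemma}

\begin{proof}
Set $x = d/\sqrt{\log d}$. By the self-bounding inequality,
$$\Pr\Big( \max_{A \in \A} \big| \big( A \triangle B(A) \big) \cap \xi \big| \ge x \Big) \le \big( ed^{1-\gamma}/x \big)^x = \exp\big( -\Omega\big( d\sqrt{\log d} \big) \big).$$
Outside this event, $|\xi \setminus A| > \alpha|\xi|$ implies that $|\xi \setminus B| - \alpha|\xi| > -x$, where $B = B(A)$.

There are $e^{o(d)}$ possible sets $B$, and each has size $n/r + o(n)$. Fix one, and define $s > 0$ by $e^s = \alpha(1-\kappa)/\big( (1-\alpha)\kappa \big)$. Then $\kappa e^{s(1-\alpha)} + (1-\kappa)e^{-s\alpha} = y$, and so
\begin{align*}
\Ex \exp\big( s(|\xi \setminus B| - \alpha|\xi|) \big) & \le \exp\Big( p|V \setminus B|\big( e^{s(1-\alpha)} - 1 \big) + p|B|\big( e^{-s\alpha} - 1 \big) \Big) \\
& = \exp\big( -(1-y)d + o(d) \big).
\end{align*}
Since $x = o(d)$, the lemma follows from Markov's inequality and a union bound over $B$.
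\end{proof}

\begin{proof}[Proof of the 1-statement in Theorem~\ref{thm:main}]
Suppose first that $p > 1 - \eta$. With high probability every degree is at least $(1-2\eta)n$. By Lemma~\ref{lem:sizes}, a maximum $r$-cut contains at most $(\kappa + o(1))n$ edges at each vertex. So we are done by the choice of $\eta$.

Now let $p \le 1 - \eta$ and $d \ge (1+\eps)\lambda\log n$. For each vertex $v$, let $E_v$ be the event that both of the following hold:
\begin{itemize}
\item the family $\A_{\{v\}}$ satisfies Corollary~\ref{cor:delete}$(a)$;
\item $|N(v) \setminus A| > \alpha|N(v)|$ for some $A \in \A_{\{v\}}$.
\end{itemize}
If the conclusions of Corollary~\ref{cor:delete} hold and $G$ is not $(r,\alpha)$-balanced, then some $E_v$ occurs. Indeed, we may take $A$ to be the class of $v$ in the offending cut, with $v$ removed.

The first condition depends only on $G - v$. Given $G - v$, the neighbourhood $N(v)$ is a $p$-random subset of $[n] \setminus \{v\}$. Hence Lemma~\ref{lem:union} gives
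$$\Pr(E_v) \le \exp\big( -d/\lambda + o(d) \big) \le n^{-1-\eps/2},$$
and a union bound over $v$ completes the proof.
\end{proof}

\section{Tur\'an's theorem for large cliques}\label{sec:turan}

In this section we prove Theorem~\ref{thm:turan}. We fix $p,\eps \in (0,1)$, and allow implicit constants to depend on both. Our assumption is that $p^rn \ge n^\eps$, so $r = O(\log n)$.

Set $\zeta = n^{-\eps/10}$. For each integer $m$ there are at most $(n+1)^{2m}$ pairs of sets of size at most $m$. Hoeffding's inequality therefore shows that, with high probability,
\begin{equation}\label{eq:small}
\big| e(U,W) - p|U||W| \big| \le 4m^{3/2}\sqrt{\log n} \le \zeta^2m^2
\end{equation}
whenever $|U|,|W| \le m$ and $m \ge n^{\eps/2}$. From now on we assume that $G$ satisfies~\eqref{eq:small}.

Given a subgraph $H$ of $G$, we write $M = G \setminus H$, and $e_H(U)$ for the number of edges of $H$ inside $U$. We will twice use the following consequence of~\eqref{eq:small}. If $|A|,|C| \le m$, then
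\begin{equation}\label{eq:triples}
\big| \big\{ (x,y,z) \in A \times C \times C : xy,xz \in G, \ yz \in H \big\} \big| = 2p^2|A| \, e_H(C) + O(\zeta^2m^3).
\end{equation}
To see this, fix $y$ and apply~\eqref{eq:small} to $N_G(y) \cap A$ and $N_H(y) \cap C$. Then sum over $y$, noting that $\sum_{y \in C} \big| |N_G(y) \cap A| - p|A| \big| \le 2\zeta^2m^2$, again by~\eqref{eq:small}.

\subsection{An asymptotic version}

We use triangle counting in the manner of Moon and Moser~\cite{MM}. For related results in pseudorandom graphs with $r$ fixed, see~\cite{SSV}. Define the \emph{excess}
$$X_s(U) = \frac{2e_H(U)}{p} - \Big( 1 - \frac1s \Big)|U|^2,$$
and let $Q(U)$ be the number of triples $(x,y,z) \in U^3$ with $xy,xz \in M$ and $yz \in H$.

\begin{lemma}\label{lem:identity}
Let $s \ge 2$, $m \ge n^{\eps/2}$ and $1 \le |U| \le m$. Write $N_x = N_H(x) \cap U$, and let $\nu = 2e_H(U)/|U|$ be the average of $|N_x|$ over $x \in U$. Then
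$$\sum_{x \in U} X_{s-1}(N_x) = \frac{s}{s-1} \bigg( p\nu X_s(U) + \sum_{x \in U} \big( |N_x| - \nu \big)^2 \bigg) + \frac{Q(U)}{p} + O(\zeta^2m^3).$$
\end{lemma}

\begin{proof}
Substitute $\ind_M = \ind_G - \ind_H$ twice in the definition of $Q(U)$. By~\eqref{eq:triples} and~\eqref{eq:small},
$$Q(U) = 2p^2|U| \, e_H(U) - 2p\sum_{x \in U} |N_x|^2 + 2\sum_{x \in U} e_H(N_x) + O(\zeta^2m^3).$$
Consequently
$$\sum_{x \in U} X_{s-1}(N_x) = \frac{s}{s-1} \sum_{x \in U} |N_x|^2 - p\nu|U|^2 + \frac{Q(U)}{p} + O(\zeta^2m^3).$$
It remains to write $\sum_x |N_x|^2 = \nu^2|U| + \sum_x (|N_x| - \nu)^2$ and collect terms.
\end{proof}

\begin{lemma}\label{lem:approx}
Let $H \subset G$, $1 \le s \le r$, $p^sm \ge n^{\eps/2}$ and $|U| \le m$. If $H[U]$ is $K_{s+1}$-free, then $X_s(U) \le \zeta^{1/2}m^2$.
\end{lemma}

\begin{proof}
Suppose not, and set $U_0 = U$ and $m_j = (p+\zeta)^jm$. For each $j \le s-1$ we will find a set $U_j$ such that $|U_j| \le m_j$, the graph $H[U_j]$ is $K_{s-j+1}$-free, and
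$$X_{s-j}(U_j) \ge \Big( 1 - \frac{j}{2s} \Big) \zeta^{1/2}m_j^2.$$
For $j = s-1$ this is a contradiction, since a set spanning no edges has $X_1 = 0$.

Suppose that we have found $U_j$, where $j \le s-2$. The bound on the excess implies that $|U_j| = \Omega(\zeta^{1/4}m_j)$, and that the average degree of $H[U_j]$ is at least $p\big( 1 - \frac{1}{s-j} \big)|U_j|$. So, writing $N_x = N_H(x) \cap U_j$, Lemma~\ref{lem:identity} gives
$$\sum_{x \in U_j} X_{s-j-1}(N_x) \ge p^2|U_j| \cdot X_{s-j}(U_j) - O(\zeta^2m_j^3).$$
By~\eqref{eq:small}, at most $\zeta m_j$ vertices $x \in U_j$ have $|N_x| > m_{j+1}$, and they contribute at most $O(\zeta m_j^3)$ to the sum. Hence there is a vertex $x \in U_j$ with $|N_x| \le m_{j+1}$ and
$$X_{s-j-1}(N_x) \ge p^2X_{s-j}(U_j) - O(\zeta^{3/4}m_j^2).$$
Since $p^2m_j^2 = (1 - O(\zeta))m_{j+1}^2$ and $\zeta^{1/4} = o(1/s)$, we may take $U_{j+1} = N_x$.
\end{proof}

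\subsection{Stability}

Set $a = \eps/200$.

\begin{lemma}\label{lem:stability}
If $H \subset G$ is $K_{r+1}$-free and $e(H) \ge (1-1/r)e(G)$, then there is an $r$-cut that contains all but at most $n^{2-a}$ edges of $H$.
\end{lemma}

\begin{proof}
Write $V = [n]$ and $\omega = \zeta^{1/16} = n^{-\eps/160}$. By~\eqref{eq:small} and Lemma~\ref{lem:approx}, we have $|X_r(V)| = O(\omega^8n^2)$, and $X_{r-1}(N_H(x)) \le \omega^8n^2$ for every vertex $x$. In particular, $H$ has average degree $\nu = (1-1/r)pn + O(\omega^8n)$. Lemma~\ref{lem:identity} now shows that $Q(V)$ and $\sum_x (\deg_H(x) - \nu)^2$ are both $O(\omega^8n^3)$. Using the Cauchy--Schwarz inequality and~\eqref{eq:small}, we obtain
\begin{equation}\label{eq:regular}
\sum_{x \in V} 2e_H(N_M(x)) = Q(V) = O(\omega^8n^3) \quad \text{and} \quad \sum_{x \in V} \Big| \deg_M(x) - \frac{pn}{r} \Big| = O(\omega^4n^2).
\end{equation}

Call $x$ \emph{typical} if $\deg_M(x) \ge pn/2r$ and $e_H(N_M(x)) \le \omega^6n^2$. By~\eqref{eq:regular}, all but $o(n/r)$ vertices are typical. Call a set $C$ a \emph{block} if $|C| \ge n/r - \omega^2n$ and $e_H(C) \le \omega^2n^2$.

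\medskip
\noindent\textbf{Claim.} If $x$ is typical, then some block contains all but $\omega^2n$ vertices of $N_M(x)$.
\medskip

Let $A = N_M(x)$, and let $C$ be the set of vertices with at most $\omega^3n$ neighbours in $A$ in the graph $H$. Since $e_H(A) \le \omega^6n^2$, we have $|A \setminus C| \le 2\omega^3n$.

To bound $|C|$ from below, count the triples $(v,u,u') \in V \times A \times A$ with $vu \in M$, $vu' \in H$ and $uu' \in G$. At most $Q(V)$ of them have $uu' \in M$, and at most $2n \cdot e_H(A)$ have $uu' \in H$. Applying~\eqref{eq:small} for each $v$, we deduce that
$$\sum_{v \in V} |N_M(v) \cap A| \cdot |N_H(v) \cap A| = O(\omega^6n^3).$$
Hence $\sum_{v \notin C} |N_M(v) \cap A| = O(\omega^3n^2)$. By~\eqref{eq:regular}, it follows that $e(A,C) \ge |A|pn/r - O(\omega^3n^2)$. So~\eqref{eq:small} gives $|C| \ge n/r - O(r\omega^3n)$.

To bound $e_H(C)$, consider the triples counted in~\eqref{eq:triples}. In at most $2\omega^3n^3$ of them, one of the two edges at the first vertex lies in $H$. All of the others are counted by $Q(V)$. Thus $e_H(C) = O(r\omega^3n^2)$, and the claim is proved.

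\medskip
By~\eqref{eq:small} and~\eqref{eq:regular}, the number of edges of $M$ leaving a block $C$ is
$$\sum_{v \in C} \deg_M(v) - 2e_M(C) = p|C| \Big( \frac{n}{r} - |C| \Big) + O(\omega^2n^2).$$
Therefore this number is $O(\omega^2n^2)$. Since it is non-negative, we also have $|C| \le n/r + O(r\omega^2n)$.

We now choose blocks $C_1,\ldots,C_r$ in turn, so that each meets the union of the earlier ones in at most $\omega n$ vertices. Let $W$ be the union of the blocks chosen so far, of which there are fewer than $r$. Then $|V \setminus W| \ge n/2r$, and only $O(r\omega^2n^2)$ edges of $M$ leave $W$. So there is a typical vertex $x \notin W$ with $|N_M(x) \cap W| \le \omega n$. The block $C$ given by the claim satisfies $|C \setminus W| \ge pn/3r$.

Every edge of $G$ between $C \cap W$ and $C \setminus W$ either lies in $H[C]$, or is an edge of $M$ leaving $W$. Hence~\eqref{eq:small} implies that $|C \cap W| = O(r^2\omega^2n) \le \omega n$, and we may take $C$ as the next block.

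The $r$ blocks cover all but $2r\omega n$ vertices. Assign each vertex to the first block containing it, or arbitrarily if there is none. The classes of the resulting $r$-cut span at most $3r\omega n^2 \le n^{2-a}$ edges of $H$.
\end{proof}

\subsection{The exact result}

Given an $r$-cut, we call a pair of vertices \emph{bad} if, in some class, they have fewer than $p^2n/2r$ common neighbours in $G$. The following lemma is where we use the clustering of nearly maximum cuts.

\begin{lemma}\label{lem:badpairs}
With high probability, the following hold.
\begin{itemize}
\item[$(a)$] Every $r$-cut whose classes all have size at least $0.9n/r$ has $O(r^2n)$ bad pairs.
\item[$(b)$] No $r$-cut with deficit at most $D/4$ has a bad pair.
\end{itemize}
\end{lemma}

\begin{proof}
If $G$ is uniform and $|W| \ge pn/2r$, then by~\eqref{eq:uniform} only $O(r)$ vertices have fewer than $0.9p|W|$ neighbours in $W$. Apply this first with $W$ equal to a class $V_i$, and then with $W = N(u) \cap V_i$ for each vertex $u$ that was not exceptional. This shows that each class accounts for $O(rn)$ bad pairs, which proves~$(a)$.

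For~$(b)$, fix $T = \{u,v\}$, and condition on a graph $G - T$ for which $\A_T$ satisfies Corollary~\ref{cor:delete}$(a)$. Outside $T$, the set $N(u)$ is $p$-random and the set $N(u) \cap N(v)$ is $p^2$-random. By Hoeffding's inequality and the self-bounding inequality, with probability $1 - o(n^{-2})$ we have
$$|B(A) \cap N(u) \cap N(v)| \ge p^2|B(A)| - n^{1-\gamma/3} \quad \text{and} \quad \big| \big( A \triangle B(A) \big) \cap N(u) \big| \le 8n^{1-\gamma}$$
for every $A \in \A_T$. Here the first bound uses a union bound over the at most $\exp(n^{1-\gamma})$ values of $B(A)$. It follows that every $A \in \A_T$ contains at least $(1-o(1))p^2n/r$ common neighbours of $u$ and $v$. Now take a union bound over $T$, and apply Corollary~\ref{cor:delete}.
\end{proof}

The rest of the argument is a standard cleaning step, cf.~\cite{BSS,BPS}.

\begin{proof}[Proof of Theorem~\ref{thm:turan}]
We assume that $G$ is uniform, and satisfies~\eqref{eq:small} and the conclusions of Lemma~\ref{lem:badpairs}. Let $H$ be a largest $K_{r+1}$-free subgraph of $G$, and let $\sigma$ be a maximum $r$-cut of $H$. Let $I$ be the set of edges of $H$ inside the classes of $\sigma$, and let $J$ be the set of edges of $M$ between classes. Our aim is to show that $I$ is empty.

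Since $e(H)$ is at least the size of a maximum $r$-cut of $G$, Lemma~\ref{lem:stability} applies, and
\begin{equation}\label{eq:IJ}
|J| + (\text{deficit of $\sigma$ in $G$}) \le |I| \le n^{2-a}.
\end{equation}
In particular, by Lemma~\ref{lem:sizes}, every class of $\sigma$ has size $(1+o(1))n/r$.

Set $\ell = \lceil n^{1-a/4} \rceil$. We claim that if $U_1,\ldots,U_k$ are sets of size $\ell$ lying in distinct classes, then $H$ contains a copy of $K_k$ with one vertex in each. This is trivial if $k = 1$. Otherwise, let $H'$ consist of the edges of $H$ between distinct sets $U_i$. By~\eqref{eq:small} and~\eqref{eq:IJ}, the excess of $\bigcup_i U_i$ with respect to $H'$ satisfies
$$X_{k-1} \ge k(k-1)\ell^2 - \frac{k-2}{k-1} \, k^2\ell^2 - o(\ell^2) \ge \frac{\ell^2}{2}.$$
The claim follows from Lemma~\ref{lem:approx}, applied to $H'$ with $m = k\ell$.

By the claim, no vertex has $\ell$ neighbours in $H$ in every class. Each vertex lies in a class containing the fewest of its neighbours in $H$, so $I$ has maximum degree less than $\ell$.

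Similarly, if $uv \in I$, then there is another class in which $u$ and $v$ have fewer than $\ell$ common neighbours in $H$. Unless the pair $uv$ is bad, one of its two vertices must therefore lie in at least $p^2n/5r$ edges of $J$. There are at most $10r|J|/p^2n$ such vertices. So the number of edges of $I$ that are not bad is at most
$$\frac{10r\ell}{p^2n} \cdot |J| \le \frac{|I|}{2}.$$
Thus at least half of the edges of $I$ are bad pairs, and Lemma~\ref{lem:badpairs}$(a)$ gives $|I| = O(r^2n) \le D/4$. By~\eqref{eq:IJ}, the deficit of $\sigma$ is at most $D/4$, so by Lemma~\ref{lem:badpairs}$(b)$ there are no bad pairs at all. Hence $I$ is empty, and $H$ is $r$-partite.
\end{proof}

\appendix

\section{A lower bound on the expected maximum}

\begin{proof}[Proof of Lemma~\ref{lem:sudakov}]
Let $Z_j = Y_1 + \cdots + Y_j$, and define
$$\Phi_j = \log\sum_{\sigma \in \P} e^{\beta Z_j(\sigma)} \qquad \text{and} \qquad \mu_j(\sigma) = e^{\beta Z_j(\sigma) - \Phi_j}.$$
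Thus $\mu_j$ is a probability measure on $\P$, and $\Phi_0 = \log|\P|$. We have $e^z \ge 1 + z + z^2/3$ for $|z| \le 1$, and $\log(1+z) \ge z/2$ for $0 \le z \le 1$. Therefore
$$\Phi_{j+1} - \Phi_j = \log\sum_{\sigma \in \P} \mu_j(\sigma)e^{\beta Y_{j+1}(\sigma)} \ge \beta\sum_{\sigma \in \P} \mu_j(\sigma)Y_{j+1}(\sigma) + \frac{\beta^2}{6}\Var_{\mu_j}(Y_{j+1}).$$

Given $Y_1,\ldots,Y_j$, the first term on the right has mean zero, while
$$\Var_{\mu_j}(Y_{j+1}) = \frac12 \sum_{\sigma,\tau \in \P} \mu_j(\sigma)\mu_j(\tau) \big( Y_{j+1}(\sigma) - Y_{j+1}(\tau) \big)^2$$
has mean at least $\frac{v}{2}\big( 1 - \max_\sigma \mu_j(\sigma) \big)$. So, as long as $\mu_j$ has no atom of mass greater than $1/2$, the conditional expectation of $\Phi_{j+1} - \Phi_j$ is at least $\beta^2v/24$.

Let $E$ be the event that such an atom appears at some time $j \le k$. Let $T$ be the first such time if $E$ occurs, and let $T = k$ otherwise. By optional stopping,
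$$\Ex \Phi_T \ge \log|\P| + \big( 1 - \Pr(E) \big) \frac{\beta^2kv}{24}.$$
Let $\hat\sigma$ maximise $Z_T$. Then $\beta Z_T(\hat\sigma) \ge \Phi_T - \log 2$ if $E$ occurs, and $\beta Z_T(\hat\sigma) \ge \Phi_T - \log|\P|$ in any case. Hence
$$\beta \cdot \Ex Z_T(\hat\sigma) \ge \Pr(E)\big( \log|\P| - \log 2 \big) + \big( 1 - \Pr(E) \big) \frac{\beta^2kv}{24}.$$
Finally, $\hat\sigma$ is determined at time $T$ and the later steps have mean zero. So $\Ex Z_k(\hat\sigma) = \Ex Z_T(\hat\sigma)$, and the lemma follows.
\end{proof}

\end{document}
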